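# A short direct proof of the nonlinear Feynman–Kac formula on càdlàg path space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Masiero, Orrieri, Tessitore and Zanco showed that a backward SDE gives a classical solution of a semilinear Kolmogorov equation on a path space with the supremum norm. They differentiate the forward–backward system twice, solve the equation in $L^2$, and then pass to a limit. We give a short proof that works directly in the supremum norm. It uses only finite differences, Riemann sums and the basic $L^p$ estimate for Lipschitz BSDEs, and it shows that three of their hypotheses are unnecessary. One clause of their statement, differentiability at *every* time, is false. We give a counterexample and prove the sharp replacement.

## 1. The theorem

### 1.1 Setting

Let $\mathcal D$ be the space of càdlàg functions $x:[-T,0]\to\mathbb R^d$ with the supremum norm. Splitting off the value $x(0)$ identifies it with the product space of [8]. Let $C^1=C^1([-T,0];\mathbb R^d)$. All norms are written $|\cdot|$.

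Let $W$ be a $d'$-dimensional Brownian motion with its completed filtration $(\mathcal F_s)$. Let $\sigma$ be a $d\times d'$ matrix and $(e_j)$ the standard basis of $\mathbb R^{d'}$. Put
$$
(S_rx)(\theta)=x((\theta+r)\wedge0),\qquad \Sigma w=\sigma w\,\mathbf 1_{\{0\}},\qquad Ax=x'\,\mathbf 1_{[-T,0)}\quad(x\in C^1).
$$
The contractions $S_r$ form the semigroup $e^{rA}$ of [8]. The stochastic convolution over $[s,\tau]$ is the path
$$
N_{s,\tau}(\theta)=\sigma\,(W_{(\tau+\theta)\vee s}-W_s).
$$

The coefficients are $B:[0,T]\times\mathcal D\to\mathcal D$, $G:[0,T]\times\mathcal D\times\mathbb R\times\mathbb R^{d'}\to\mathbb R$ and $\Phi:\mathcal D\to\mathbb R$. For $(t,x)\in[0,T]\times\mathcal D$, let $\Theta=\Theta^{t,x}=(X,Y,Z)$ solve on $[t,T]$
$$
X_s=S_{s-t}x+\int_t^sS_{s-r}B(r,X_r)\,dr+N_{t,s},\tag{1}
$$
$$
Y_s=\Phi(X_T)-\int_s^TG(r,\Theta_r)\,dr-\int_s^TZ_r\,dW_r.\tag{2}
$$
Integrals with values in $\mathcal D$ are taken pointwise in $\theta$. As in [8], the integrands are understood to be measurable; Section 2 makes this precise.

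Set $u(t,x)=Y^{t,x}_t$. The Kolmogorov equation is
$$
\partial_tu+\mathcal Lu=G(t,x,u,Du\,\Sigma),\qquad u(T,\cdot)=\Phi,\tag{3}
$$
where
$$
\mathcal Lu(t,x)=Du(t,x)[Ax+B(t,x)]+\tfrac12\sum_jD^2u(t,x)(\Sigma e_j,\Sigma e_j).
$$

**Hypotheses.** There are constants $L,m\ge0$ and $\alpha\in(0,1]$, and a measurable function $H:[0,T]\to[1,\infty)$, such that the following hold with $\omega_r(\varepsilon)=\min\{1,H(r)\varepsilon^\alpha\}$.

* **(H1)** Each of the maps $g=B(r,\cdot)$, $G(r,\cdot)$, $\Phi$ is twice Fréchet differentiable, and (with $r=T$ for $\Phi$)
$$
|g(v)|+|Dg(v)|+|D^2g(v)|\le L(1+|v|)^m,
$$
$$
|D^2g(v)-D^2g(v')|\le L(1+|v|+|v'|)^m\,\omega_r(|v-v'|).
$$
* **(H2)** $B$ is continuous in $r$ and $L$-Lipschitz in $x$. The map $G$ is $L$-Lipschitz in $(y,z)$.
* **(H3)** $|D_xG|+|D^2_{xx}G|\le L(1+|x|+|y|)^m(1+|z|)$. The other second partial derivatives of $G$ are bounded by $L(1+|x|+|y|)^m$.

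These follow from Assumptions 1–3 of [8]: take the smallest of the Hölder exponents, let $H$ dominate the Hölder constants, and enlarge $L$ and $m$. Put
$$
\omega(\varepsilon)=\omega_T(\varepsilon)+\int_0^T\omega_r(\varepsilon)\,dr .
$$
Then $\omega$ is nondecreasing, $\omega(0+)=0$, and $\omega(\varepsilon)\ge\varepsilon\wedge1$. Also $\omega_r(c\varepsilon)\le(1+c)\,\omega_r(\varepsilon)$ for $c\geq 0$. If $H$ is bounded, then $\omega(\varepsilon)\le C\varepsilon^\alpha$.

**Theorem.** *Assume (H1)–(H3).*

**(a)** *For every $t$, the function $u(t,\cdot)$ is twice continuously Fréchet differentiable on all of $\mathcal D$. There are $C,q$ such that, for all $t,x,h$,*
$$
|u(t,x)|+|Du(t,x)|+|D^2u(t,x)|\le C(1+|x|)^q,
$$
$$
|D^2u(t,x+h)-D^2u(t,x)|\le C(1+|x|+|h|)^q\,\omega(|h|).
$$
*Moreover $u$ is continuous on $[0,T]\times C([-T,0];\mathbb R^d)$. We have $Y_s=u(s,X_s)$ a.s. for each $s$, and $Z_s=Du(s,X_s)\Sigma$ for $ds\otimes d\mathbb P$-almost every point.*

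**(b)** *For every $x\in C^1$ and every $t\in[0,T]$,*
$$
u(t,x)=\Phi(x)+\int_t^T\Big[\mathcal Lu(r,x)-G\big(r,x,u(r,x),Du(r,x)\Sigma\big)\Big]\,dr,\tag{4}
$$
*and the integrand is bounded. Hence $u(\cdot,x)$ is Lipschitz, and (3) holds for almost every $t$, including every $t$ at which the integrand is continuous.*

**(c)** *If $G$ is continuous in time, then for each $x\in C^1$ equation (3) holds for all but countably many $t$.*

### 1.2 A necessary correction

The main theorem of [8] (Theorem 20, Section 6) makes three further assumptions. These are the two "one-jump continuity" Assumptions 4 and 5, and the assumption that $B$ preserves the paths continuous on $[-T,0)$. We need none of them.

That theorem also asserts that $u(\cdot,x)$ is differentiable for every $x\in\mathcal D$, and that (3) holds at *every* $t$. We do not prove this clause, because it is false.

**Example.** Let $d=d'=1$, $B=0$, $G=0$ and $\Phi(x)=x(-T/2)$. All assumptions of [8] hold. In particular, one-jump continuity holds because the mollifications of $\mathbf 1_{[a,0]}$ converge to it at $-T/2$ whenever $a\ne-T/2$. Here
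$$
u(t,x)=x\big((T/2-t)\wedge0\big).
$$
For the smooth path $x(\theta)=\theta$ this equals $-(t-T/2)^+$, which is not differentiable at $T/2$. For $x=\mathbf 1_{\{0\}}$ it is discontinuous in $t$.

More generally, take any sequence $(t_n)$ in $(0,T)$ and $\Phi(x)=\sum_n2^{-n}x(t_n-T)$. The assumptions still hold, and for $x(\theta)=\theta$ we get $u(t,x)=-\sum_n2^{-n}(t-t_n)^+$. So every countable subset of $(0,T)$ can occur as the exceptional set, and (c) is sharp.

Time differentiability is asserted without details in the proof of [8, Proposition 12]. The identity derived in [8, Section 5] is the integrated equation (4). This is also the form in which Flandoli and Zanco [5] define classical solutions. Apart from the false clause, our theorem contains the whole of the main theorem of [8].

### 1.3 Previous work, and what is new

The finite-dimensional theorem is due to Pardoux and Peng [9]. On $\mathcal D$, the linear case is due to Flandoli and Zanco [5], and the semilinear case to [8]. I know of no other proof at the generality of [8].

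Related results have different hypotheses. Peng and Wang [10] treat a Brownian forward process, assuming that derivatives in the directions $\mathbf 1_{[t,T]}$ are Lipschitz in $t$; this excludes the example above. Wang, Yong and Zhang [12] treat Volterra systems whose coefficients have bounded derivatives and Lipschitz second derivatives. The papers [3, 11] treat linear equations.

The proof in [8] has four parts, which we replace as follows.

| In [8] | Here |
|---|---|
| First and second variational equations, with term-by-term remainder estimates | One finite-difference estimate, used at orders 1, 2 and 3 |
| $Z=Du\,\Sigma$, quoted from the literature | A first-order Taylor expansion |
| The equation in $L^2$, using the linear theory of [5] | A second-order Taylor expansion in $\mathcal D$ |
| Mollified coefficients, and convergence of $X,Y,Z$ with their first and second derivatives | Not needed |

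Both [5] and [8] pass through $L^p$ spaces in order to control the second-order Taylor term. Two observations make this detour unnecessary.

1. For *every* bounded bilinear form $\beta$ on $\mathcal D$, the expectation $\mathbb E\beta(N,N)$ is a Riemann integral (Lemma 3).
2. The functions $u(s,\cdot)$ and $u(s+\delta,S_\delta\,\cdot)$ are close, so by interpolation their derivatives are close. This turns that Riemann integral into the trace term.

Several ingredients are borrowed. Summing Taylor expansions over a partition is the method of [5, 8]. From [8] we keep the ideas of measuring BSDE source terms in $L^1(dr)$ and of using $Z=Du\,\Sigma$ to control the terms quadratic in $Z$. Difference quotients of BSDEs are used in [9, 10], and step approximations of paths in [2, 4]. Lemma 1 is an elementary converse Taylor theorem (see [6] for that subject). The interpolation is Landau's classical argument, and Step 6 uses an argument of Littlewood [7].

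## 2. Conventions and well-posedness

**Notation.** For a process $V$ on $[t,T]$, let $|V|_\infty$ be its supremum in time, and $|V|_1,|V|_2$ its $L^1(dr)$ and $L^2(dr)$ norms. These are random quantities.

The letter $K$ denotes a random variable, changing from line to line, with $\|K\|_{L^p}\le C_p(1+|x|)^{q_p}$ for every $p<\infty$. The constants do not depend on $x$, on the times, or on the increments $h_i$ used below. We write $F=O(\varepsilon)$ if $|F|\le K\varepsilon$. By Hölder's inequality, $O(\varepsilon)\,O(\varepsilon')=O(\varepsilon\varepsilon')$.

A function of time is *regulated* if it has one-sided limits everywhere. Regulated functions have countably many discontinuities, and uniform limits of regulated functions are regulated.

**The forward equation.** Since $N_{t,\tau}=S_{\tau-s}N_{t,s}+N_{s,\tau}$, a solution of (1) satisfies, for $t\le s\le\tau$ and $\delta=\tau-s$,
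$$
X_\tau=S_\delta X_s+\int_s^\tau S_{\tau-r}B(r,X_r)\,dr+N_{s,\tau}.\tag{5}
$$
Gronwall's lemma gives $|X|_\infty=O(1)$. So the integral in (5) is $O(\delta)$, while $N_{s,\tau}=O(\sqrt\delta)$.

Our measurability convention is that the functions $r\mapsto B(r,S_{r-t}x)(\theta)$ and $r\mapsto G(r,S_{r-t}x,y,z)$ are measurable. This is no restriction: it must hold if the coefficients are measurable along the solutions of (1) for all initial data. Indeed, restarting (1) on the path $r\mapsto S_{r-t}x$ at the points of a fine partition approximates that path uniformly.

Conversely, the convention suffices. Consider the bounded paths $\xi:[t,T]\to\mathcal D$ such that $|\xi_\tau-S_{\tau-s}\xi_s|\to0$ uniformly as $\tau-s\downarrow0$. Each is a uniform limit of paths that are piecewise of the form $S_{r-s}\xi_s$, so the coefficients are measurable along it. (For $B$, joint measurability in $(r,\theta)$ follows from right-continuity in $\theta$.) These paths form a Banach space, which the Picard map of (1) preserves by the computation leading to (5).

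Hence (1) has a unique bounded solution, path by path. It is adapted, and it is Lipschitz in $(x,W)$ for the supremum norms. In particular, $X_s$ takes its values in a separable subset of $\mathcal D$, and $G(r,X_r,y,z)$ is progressively measurable.

**The backward equation.** Beyond textbook facts, we quote only the following standard result [1, Proposition 3.2 and Theorem 4.2].

> Let $p\ge2$. Let $f(r,y,z)$ be progressively measurable and $L$-Lipschitz in $(y,z)$, and let $\eta$ be $\mathcal F_T$-measurable. Suppose $M=|\eta|+|f(\cdot,0,0)|_1\in L^p$. Then the equation $dU=f(r,U,V)\,dr+V\,dW$, $U_T=\eta$, has a unique solution with $|U|_\infty+|V|_2\in L^p$, and $\big\||U|_\infty+|V|_2\big\|_{L^p}\le C(p,L,T)\,\|M\|_{L^p}$.

Thus (2) has a unique solution, and
$$
\|\Theta\|:=|X|_\infty+|Y|_\infty+|Z|_2=O(1),\qquad |G(\cdot,\Theta)|_2=O(1).
$$
The value $Y_t$ is deterministic, because (2) can be solved in the filtration of $W_\cdot-W_t$.

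We use the estimate in the following form. Suppose $dU=f_r\,dr+V\,dW$, with $|U|_\infty+|V|_2\in L^p$ and $|f_r|\le L(|U_r|+|V_r|)+R_r$. Then
$$
\big\||U|_\infty+|V|_2\big\|_{L^p}\le C\,\big\||U_T|+|R|_1\big\|_{L^p}.\tag{6}
$$
To see this, replace $R$ by $(|f|-L|U|-L|V|)^+$. Then $(U,V)$ solves the BSDE with driver $\kappa_r(L|y|+L|z|+R_r)$ for some progressive $\kappa$ with $|\kappa|\le1$.

## 3. Three elementary lemmas

Write $\Delta_hf(x)=f(x+h)-f(x)$.

**Lemma 1 (differences give derivatives).** *Let $f$ be a map between Banach spaces, and let $\rho$ be nondecreasing with $\rho(0+)=0$. Suppose that at a point $x$,*
$$
|\Delta_hf(x)|\le M|h|,\qquad|\Delta_k\Delta_hf(x)|\le M|h|\,\rho(|k|)\qquad(|h|,|k|\le1).
$$
*Then $f$ is Fréchet differentiable at $x$, and $|Df(x)|\le M$.*

*Proof.* Put $q_n(h)=n\Delta_{h/n}f(x)$. For $|h|\le1$, telescoping gives
$$
|\Delta_hf(x)-q_n(h)|=\Big|\sum_{i<n}\Delta_{ih/n}\Delta_{h/n}f(x)\Big|\le M|h|\,\rho(|h|).\tag{7}
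$$
Applying this to $h/j$ gives $|q_j(h)-q_{jn}(h)|\le M|h|\,\rho(|h|/j)$ for any $h$ and any integer $j\ge|h|$. Comparing $q_j$ and $q_n$ with $q_{jn}$ shows that $q_n(h)$ converges. Its limit $\ell(h)$ satisfies $|\ell(h)|\le M|h|$. It is additive, because
$$
q_n(h+k)-q_n(h)-q_n(k)=n\Delta_{k/n}\Delta_{h/n}f(x)\to0 .
$$
Hence $\ell$ is bounded and linear. Now let $n\to\infty$ in (7). ∎

Fix $n\le3$ and increments $h_1,\dots,h_n$. Write $\Delta_i=\Delta_{h_i}$, $\Delta_{12}=\Delta_1\Delta_2$, and so on. Let $a$ be a Banach-space-valued function on the vertices $x+\sum_{i\in I}h_i$ of the corresponding cube, and let $Q$ be the convex hull of its values. Let $\mu_i$ be the maximum of $|\Delta_ia|$ over the edges in direction $i$. Let $\mu_{ij}$ be the maximum of $|\Delta_{ij}a|$ over the faces in directions $i,j$.

**Lemma 2 (discrete chain rule).** *If $g$ is $C^2$, then*
$$
\Delta_{1\dots n}\,g(a)=P\,\Delta_{1\dots n}a+R,
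$$
*where $P$ is an average of values of $Dg$ on $Q$, and $R$ is as follows.*

* *For $n=1$, $R=0$.*
* *For $n=2$, $R$ is an average of terms $D^2g(v)(w_1,w_2)$, where $v\in Q$ and $w_i$ is a convex combination of values of $\Delta_ia$.*
* *For $n=3$,*
$$
|R|\le(\mu_1\mu_{23}+\mu_2\mu_{13}+\mu_3\mu_{12})\sup_Q|D^2g|+\mu_1\mu_2\sup_{\substack{v,v'\in Q\\|v-v'|\le\mu_3}}|D^2g(v)-D^2g(v')|.
$$

*Proof.* The case $n=1$ is the fundamental theorem of calculus.

For $n=2$ and $\lambda\in[0,1]^2$, put $a_\lambda=a+\lambda_1\Delta_1a+\lambda_2\Delta_2a+\lambda_1\lambda_2\Delta_{12}a$. Then $a_\lambda\in Q$, and $\partial_ia_\lambda$ is a convex combination of values of $\Delta_ia$. Integrating $\partial_1\partial_2[g(a_\lambda)]$ gives
$$
\Delta_{12}\,g(a)=\int_{[0,1]^2}\Big[Dg(a_\lambda)\Delta_{12}a+D^2g(a_\lambda)(\partial_1a_\lambda,\partial_2a_\lambda)\Big]\,d\lambda .
$$

For $n=3$, apply $\Delta_3$ to this identity, changing one factor at a time. Changing $\Delta_{12}a$ gives $P\,\Delta_{123}a$. The other four changes give the four terms of the bound, since $|\Delta_3a_\lambda|\le\mu_3$ and $|\Delta_3\partial_ia_\lambda|\le\mu_{i3}$. ∎

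**Lemma 3 (Riemann sums).** *Let $\ell$ be a bounded linear functional and $\beta$ a bounded bilinear form on $\mathcal D$. Let $b\in\mathcal D$ and $N=N_{s,\tau}$. Then $r\mapsto\ell(S_rb)$ is regulated, and*
$$
\ell\Big(\int_s^\tau S_{\tau-r}b\,dr\Big)=\int_s^\tau\ell(S_{\tau-r}b)\,dr,\qquad\ell(N)=\int_s^\tau\ell S_{\tau-r}\Sigma\,dW_r,
$$
$$
\mathbb E\,\beta(N,N)=\int_s^\tau\sum_j\beta(S_{\tau-r}\Sigma e_j,S_{\tau-r}\Sigma e_j)\,dr .
$$
*The last integrand is Riemann integrable. The formula for $\ell(N)$ also holds for a square-integrable $\mathcal F_s$-measurable random $\ell$ with separable range.*

*Proof.* First let $b=v\mathbf 1_{[a,0]}$, so that $(S_rb)(\theta)=v\mathbf 1_{\{\theta+r\ge a\}}$. The increments of $r\mapsto S_rb$ along a partition have disjoint supports. So any signed sum of them has norm at most $|v|$, and $\ell(S_rb)$ has total variation at most $|\ell||v|$. The Riemann sums of $S_rb$ differ from its integral by at most $|v|$ times the mesh, uniformly in $\theta$. This proves the first two assertions for such $b$. They extend to all $b$, since these paths span a dense subspace of $\mathcal D$.

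Next take a partition $s=r_0<\dots<r_n=\tau$ with *arbitrary* tags $r_i^*\in[r_{i-1},r_i]$, and put
$$
N^\pi=\sum_iS_{\tau-r_i^*}\Sigma\,(W_{r_i}-W_{r_{i-1}}).
$$
Then $N^\pi(\theta)=\sigma(W_{r_k}-W_s)$, where $k$ is the number of tags not exceeding $\tau+\theta$. The point $r_k$ is within one mesh of $(\tau+\theta)\vee s$. By continuity of $W$ and dominated convergence, $\mathbb E|N^\pi-N|^2\to0$ as the mesh tends to $0$, uniformly in the tags.

Now $\ell(N^\pi)$ is the Wiener integral of a step function. These step functions converge boundedly and almost everywhere to the regulated function $\ell S_{\tau-r}\Sigma$. This gives the formula for $\ell(N)$. For random $\ell$, approximate by simple random variables.

Finally, by independence of the increments,
$$
\mathbb E\,\beta(N^\pi,N^\pi)=\sum_i(r_i-r_{i-1})\sum_j\beta(S_{\tau-r_i^*}\Sigma e_j,S_{\tau-r_i^*}\Sigma e_j).
$$
The right side is an arbitrary Riemann sum of the last integrand, and the left side tends to $\mathbb E\beta(N,N)$. This proves both the integrability and the formula. ∎

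## 4. Proof of the theorem

### Step 1. First and second differences

Fix $t$, regard $\Theta$ as a function of $x$, and let $|h_i|\le1$. Put
$$
\varepsilon_1=|h_1|,\qquad\varepsilon_2=|h_1||h_2|,\qquad\varepsilon_3=|h_1||h_2|\,\omega(|h_3|).
$$
We shall prove
$$
\|\Delta_{1\dots n}\Theta\|=O(\varepsilon_n),\qquad n=1,2,3.\tag{8}
$$
The cases $n=1,2$ are proved now, and the case $n=3$ in Step 4.

Write $\Delta=\Delta_{1\dots n}$. Apply Lemma 2 to $B(r,X_r)$, $\Phi(X_T)$ and $G(r,\Theta_r)$, and call the remainders $R^B_r$, $R^\Phi$ and $R^G_r$. Let $\bar Z_r$ be the maximum of $|Z_r|$ over the vertices, so that $|\bar Z|_2=O(1)$. The bounds on the first derivatives give
$$
\begin{aligned}
|\Delta B(r,X_r)|&\le L|\Delta X_r|+|R^B_r|,\\
|\Delta\Phi(X_T)|&\le K|\Delta X_T|+|R^\Phi|,\\
|\Delta G(r,\Theta_r)|&\le L(|\Delta Y_r|+|\Delta Z_r|)+K(1+\bar Z_r)|\Delta X_r|+|R^G_r|,
\end{aligned}
$$
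with $K$ independent of $r$.

Apply $\Delta$ to (1) and (2). The term $N$ cancels. The difference $\Delta x$ equals $h_1$ if $n=1$ and $0$ otherwise. By Gronwall's lemma for $\Delta X$, followed by (6) for $(\Delta Y,\Delta Z)$, estimate (8) holds as soon as
$$
|R^B|_1+|R^\Phi|+|R^G|_1=O(\varepsilon_n).\tag{9}
$$
It is enough to check this for measurable majorants of the remainders.

For $n=1$ the remainders vanish.

For $n=2$, let $\mu_i(r)$ and $\mu_i^X(r)$ be the quantities of Lemma 2 for $a=\Theta_r$ and $a=X_r$. The case $n=1$ gives $|\mu_i|_2+|\mu^X_i|_\infty=O(|h_i|)$. By (H1) and (H3),
$$
|R^B_r|+|R^\Phi|\le K|h_1||h_2|,\qquad|R^G_r|\le K\mu_1(r)\mu_2(r)+K\bar Z_r|h_1||h_2|.
$$
Cauchy–Schwarz in $r$ gives (9).

Evaluating $Y$ at time $t$, we get $u=O(1)$, $\Delta_1u=O(|h_1|)$ and $\Delta_{12}u=O(|h_1||h_2|)$. By Lemma 1, $u(t,\cdot)$ is Fréchet differentiable. In the last bound, replace $h_1$ by $\lambda h_1$, divide by $\lambda$ and let $\lambda\downarrow0$. This gives $\Delta_2Du=O(|h_2|)$. Subdividing large increments, we obtain for all $t,x,h$
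$$
\begin{gathered}
|u(t,x)|+|Du(t,x)|\le C(1+|x|)^q,\\
|Du(t,x+h)-Du(t,x)|\le C(1+|x|+|h|)^q\,|h|.
\end{gathered}\tag{10}
$$

### Step 2. The Markov property and the shift estimate

We first show that $Y_s=u(s,X_s)$. Since $X_s$ has separable range, there are simple $\mathcal F_s$-measurable $\xi_k\to X_s$ with $|\xi_k|\le2|X_s|$. Pasting finitely many solutions gives the solution $\Theta^k$ started at $(s,\xi_k)$, and $Y^k_s=u(s,\xi_k)$.

On $[s,T]$ we have $|X^k-X|\le e^{LT}|\xi_k-X_s|$. So (6) applies to $(Y^k-Y,Z^k-Z)$, with terminal value at most $K|\xi_k-X_s|$ and $R_r=K(1+|Z_r|)|\xi_k-X_s|$. Thus $Y^k_s\to Y_s$ in $L^2$. The claim follows from the continuity of $u(s,\cdot)$.

From now on, $s\le\tau$ and $\delta=\tau-s\le1$. Taking expectations in (2) gives
$$
u(s,x)=\mathbb E\,u(\tau,X^{s,x}_\tau)-\mathbb E\int_s^\tau G(r,\Theta^{s,x}_r)\,dr.\tag{11}
$$
The integral is $O(\sqrt\delta)$ by Cauchy–Schwarz, and $X^{s,x}_\tau=S_\delta x+O(\sqrt\delta)$ by (5). Hence
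$$
f(x):=u(s,x)-u(\tau,S_\delta x)=O(\sqrt\delta).\tag{12}
$$
Together with (10), this shows that $u$ is continuous on $[0,T]\times C([-T,0];\mathbb R^d)$.

For $|h|=1$ and $0<\varepsilon\le1$, (10) and (12) give
$$
Df(x)h=\varepsilon^{-1}\Delta_{\varepsilon h}f(x)+O(\varepsilon)=O(\varepsilon^{-1}\sqrt\delta+\varepsilon).
$$
Taking $\varepsilon=\delta^{1/4}$, we get, in operator norm,
$$
Du(s,x)=Du(\tau,S_\delta x)S_\delta+O(\delta^{1/4}).\tag{13}
$$

### Step 3. Identification of $Z$

Fix $(t,x)\in[0,T]\times\mathcal D$, and divide $[t,T]$ into intervals of equal length $\delta$. On each such interval $[s,\tau)$, put
$$
\ell=Du(\tau,S_\delta X_s),\qquad Z^\delta_r=\ell S_{\tau-r}\Sigma .
$$
By (5), (10) and Lemma 3,
$$
Y_\tau=u(\tau,X_\tau)=u(\tau,S_\delta X_s)+\int_s^\tau Z^\delta_r\,dW_r+O(\delta).
$$
Comparing with (2),
$$
\int_s^\tau(Z_r-Z^\delta_r)\,dW_r=\big[u(\tau,S_\delta X_s)-Y_s\big]-\int_s^\tau G(r,\Theta_r)\,dr+O(\delta).
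$$
The orthogonal projection $I-\mathbb E[\,\cdot\,|\mathcal F_s]$ fixes the left side and kills the bracket. By the Itô isometry,
$$
\mathbb E\int_s^\tau|Z_r-Z_r^\delta|^2\,dr\le2\delta\,\mathbb E\int_s^\tau G(r,\Theta_r)^2\,dr+O(\delta^2).
$$
Summing over the intervals gives $\mathbb E|Z-Z^\delta|_2^2=O(\delta)$.

On the other hand, apply (13) to the times $r\le\tau$ and the point $S_{r-s}X_s$:
$$
|Z^\delta_r-Du(r,S_{r-s}X_s)\Sigma|\le C(1+|X|_\infty)^q\,\delta^{1/4}.
$$
By (5), $S_{r-s}X_s\to X_r$ pathwise as $\delta\to0$. Hence $Z_r^\delta\to Du(r,X_r)\Sigma$ pointwise, and
$$
Z_r=Du(r,X_r)\Sigma\qquad dr\otimes d\mathbb P\text{-a.e.}\tag{14}
$$
We use this version of $Z$ from now on.

### Step 4. Third differences, and the proof of (a)

By (14), (10) and the case $n=1$ of (8), we now have bounds that are uniform in time:
$$
|\Theta|_\infty=O(1),\qquad|\mu_i|_\infty=O(|h_i|).
$$
So Lemma 2 for $n=3$ and (H1) give
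$$
|R^G_r|\le K\big(|h_1|\mu_{23}(r)+|h_2|\mu_{13}(r)+|h_3|\mu_{12}(r)\big)+K|h_1||h_2|\,\omega_r(|h_3|).
$$
The same bound, with $\mu_{ij}^X$ in place of $\mu_{ij}$, holds for $R^B_r$, and for $R^\Phi$ with $r=T$. The case $n=2$ of (8) gives $|\mu_{ij}|_2+|\mu^X_{ij}|_\infty=O(|h_i||h_j|)$. Integrating in $r$ and using $|h_3|\le\omega(|h_3|)$ proves (9), and hence (8), for $n=3$.

In particular $\Delta_{123}u=O(\varepsilon_3)$. Passing to the derivative in the direction $h_1$, as in Step 1, gives
$$
\Delta_{23}Du=O\big(|h_2|\,\omega(|h_3|)\big).
$$
By this and (10), Lemma 1 applies to $Du(t,\cdot):\mathcal D\to\mathcal D^*$. So $D^2u$ exists and is $O(1)$. Passing to the derivative in the direction $h_2$ gives $\Delta_3D^2u=O(\omega(|h_3|))$. For $|h|\ge1$, the second estimate in (a) follows from the first, because $\omega(|h|)\ge1$. This proves (a).

### Step 5. The equation, and the proof of (b)

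For $f$ as in (12), $|h|=|k|=1$ and $0<\varepsilon\le1$, part (a) gives
$$
D^2f(x)(h,k)=\varepsilon^{-2}\Delta_{\varepsilon h}\Delta_{\varepsilon k}f(x)+O(\omega(\varepsilon))=O\big(\varepsilon^{-2}\sqrt\delta+\omega(\varepsilon)\big).
$$
Taking $\varepsilon=\delta^{1/8}$, we get
$$
D^2u(s,x)=D^2u(\tau,S_\delta x)(S_\delta\,\cdot,S_\delta\,\cdot)+O\big(\omega(\delta^{1/8})\big).\tag{15}
$$

Now fix $x\in C^1$. Constants may depend on $x$ and $Ax$, and every $o(\cdot)$ is uniform in $s$ and in $r\in[s,\tau]$ as $\delta\to0$. Put
$$
b_r=Ax+B(r,x),\qquad\Gamma(r)=G\big(r,x,u(r,x),Du(r,x)\Sigma\big),
$$
and let $\Theta=\Theta^{s,x}$.

The fundamental theorem of calculus gives $S_\delta x-x=\int_s^\tau S_{\tau-r}Ax\,dr$. Hence $X_r-x=O(\sqrt\delta)$ for $r\in[s,\tau]$. Since $B$ is Lipschitz in $x$ and $b$ is uniformly continuous, (5) becomes
$$
X_\tau-x=\int_s^\tau S_{\tau-r}b_s\,dr+N_{s,\tau}+o(\delta)\qquad\text{in every }L^p .
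$$
Expand $u(\tau,\cdot)$ to second order at $x$. By (a), the Taylor remainder is $O(\delta\,\omega(\sqrt\delta))$. The quadratic term differs from $\frac12D^2u(\tau,x)(N_{s,\tau},N_{s,\tau})$ by $O(\delta^{3/2})$. Taking expectations and using Lemma 3,
$$
\mathbb E\,u(\tau,X_\tau)=u(\tau,x)+\int_s^\tau\Lambda_{s,\tau}(r)\,dr+o(\delta),
$$
where
$$
\Lambda_{s,\tau}(r)=Du(\tau,x)S_{\tau-r}b_s+\tfrac12\sum_jD^2u(\tau,x)(S_{\tau-r}\Sigma e_j,S_{\tau-r}\Sigma e_j).
$$

We have $|S_{\tau-r}x-x|\le|Ax|\,\delta$. So (13) and (15), applied to the times $r\le\tau$, together with (a), give
$$
\Lambda_{s,\tau}(r)=\mathcal Lu(r,x)+o(1).\tag{16}
$$
Also, the identity $Y_r=u(r,X_r)$, with (14), (10) and (H1), gives
$$
\mathbb E\,G(r,\Theta_r)=\Gamma(r)+O(\sqrt\delta).
$$
In particular, $\mathcal Lu(\cdot,x)$ and $\Gamma$ are uniform limits of measurable functions. They are bounded by (a). Substituting in (11),
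$$
u(s,x)-u(\tau,x)=\int_s^\tau\big[\mathcal Lu(r,x)-\Gamma(r)\big]\,dr+o(\delta).
$$
Sum over a uniform partition of $[t,T]$ and let $\delta\to0$. Since $u(T,\cdot)=\Phi$, this is (4), and (b) follows.

### Step 6. The exceptional times, and the proof of (c)

This step only improves "almost every" to "all but countably many". It suffices to show that the integrand in (4) is regulated.

By (13) and (10), $Du(r,x)\Sigma=Du(\tau,x)S_{\tau-r}\Sigma+o(1)$. So $Du(\cdot,x)\Sigma$ is regulated, by Lemma 3. The function $u(\cdot,x)$ is continuous, and $G$ is now jointly continuous. Hence $\Gamma$ is regulated.

By (16) and Lemma 3, it remains to show that $\psi(r)=\beta(S_rc,S_rc)$ is regulated when $c=\Sigma e_j$ and $\beta$ is a bounded symmetric bilinear form.

Given $r_0<\dots<r_n$, put $g_0=S_{r_0}c$ and $g_i=S_{r_i}c-S_{r_{i-1}}c$ for $i\ge1$. Let $a_{ik}=\beta(g_i,g_k)$ and $M=|\beta||c|^2$. The $g_i$ have disjoint supports and norms at most $|c|$. So, for all signs $\epsilon_i$,
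$$
\sum_k\Big|\sum_i\epsilon_ia_{ik}\Big|=\max_{\eta_k=\pm1}\beta\Big(\sum_i\epsilon_ig_i,\sum_k\eta_kg_k\Big)\le M .
$$
Average over the signs, using Khinchin's inequality $(\sum_ic_i^2)^{1/2}\le\sqrt3\,\mathbb E|\sum_i\epsilon_ic_i|$. With Minkowski's inequality, this gives
$$
\Big(\sum_i\Big(\sum_k|a_{ik}|\Big)^2\Big)^{1/2}\le\sum_k\Big(\sum_ia_{ik}^2\Big)^{1/2}\le\sqrt3\,M .
$$
Since $\psi(r_i)-\psi(r_{i-1})=a_{ii}+2\sum_{k<i}a_{ik}$, we conclude that
$$
\sum_i|\psi(r_i)-\psi(r_{i-1})|^2\le12M^2
$$
for every partition. If the bounded function $\psi$ lacked a one-sided limit somewhere, these sums would be unbounded. So $\psi$ is regulated, and (c) follows. ∎
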